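\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand\bA{{\bf A}}
\newcommand\bB{{\bf B}}
\newcommand\bE{{\bf E}}
\newcommand\bF{{\bf F}}
\newcommand\bR{{\bf R}}
\newcommand\bW{{\bf W}}
\newcommand\bX{{\bf X}}
\newcommand\bZ{{\bf Z}}
\newcommand\mcH{{\mathcal H}}
\newcommand\mcL{{\mathcal L}}
\newcommand\mbR{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\eg{\varepsilon}
\newcommand\Fr{{\mathsf F}}
\newcommand\op{{\mathsf{op}}}
\DeclareMathOperator{\vc}{vec}
\DeclareMathOperator{\sign}{sign}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\title{The Function-on-Scalar LASSO:\\ Short Proofs by Integer Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

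\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Barber, Reimherr and Schill on the function-on-scalar LASSO. The main simplification is in their grouped restricted eigenvalue theorem. We show that it is enough to test the design at the integer points of one $\ell_1$ ball, so the theorem follows from a union bound and one rounding step. The proof needs no transfer principle, covering argument or empirical process inequality, and it asks for no more samples, in order, than the original. The error bounds for sparsely and densely observed curves follow together from one short computation.
\end{abstract}

\section{Introduction}

In function-on-scalar regression, a curve is recorded for each of $N$ subjects and is modeled as
\[
Y_n(t)=\sum_{i=1}^I X_{ni}\beta_i^\star(t)+\eg_n(t).
\]
The number of predictors $I$ may far exceed $N$, but few of the functions $\beta_i^\star$ are nonzero. \citet{brs}, hereafter BRS, estimate these functions with a LASSO type penalty and prove four theorems. Theorems 1 and 4 bound the error for sparsely and densely observed curves under restricted eigenvalue conditions, and Theorems 2 and 3 verify those conditions. Most of the work lies in Theorem 2, which concerns a random design built from subgaussian covariates and fixed basis matrices. We prove all four theorems and keep their numbering.

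Our contributions are as follows. First, we give a new proof of Theorem \ref{t:RE}. The original passes from a single coefficient matrix to a net, from the net to all row-sparse matrices, and from these to a cone. It uses seven lemmas, two of them adapted from the literature without proof. We observe that the sample size in the theorem is large enough for the group structure to be ignored: the grouped cone consists of vectors in $\mbR^{IJ}$ with a small ratio of $\ell_1$ to $\ell_2$ norm. Rounding such a vector toward zero leaves an integer point and a remainder, and the remainder is an average of integer points. Bounds at finitely many integer points therefore control the whole cone at once. Second, we obtain Theorems \ref{t:sparse} and \ref{t:dense} from a single argument, with smaller constants in Theorem \ref{t:dense}. Finally, we reduce Theorem \ref{t:func} to the triangle inequality. One correction is needed: Theorem \ref{t:sparse} as printed omits a normalization that its proof uses (Remark \ref{r:scale}).

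\paragraph{Related literature}
Restricted eigenvalue conditions are due to \citet{brt}, and the grouped form to \citet{lounici}. They have been verified for random designs by Gaussian comparison \citep{rwy}, by reduction to an isometry property on subspaces \citep{rz}, and by combining a bound for sparse vectors with a transfer principle \citep{oliveira,lm}. Those results concern independent, identically distributed rows and do not apply directly here. \citet{kp} treat a similar Kronecker design with random time points. The only earlier proof of Theorem \ref{t:RE} that we know is that of BRS, which combines Oliveira's transfer principle with the covering argument of \citet{bddw}.

Our ingredients have earlier sources. From BRS we keep the idea of averaging unsquared norms over subjects, and the estimates \eqref{e:weights}; our Lemma \ref{l:fixed} is a shorter derivation of their bound for a fixed matrix. Lemma \ref{l:round} is in substance the rounding step of \citet{makovoz} in his proof of the Kashin--Garnaev--Gluskin width estimate; see also \citet[Chapter 14]{lgm}. (This attribution is from memory.) Related devices appear in \citet{cz} and \citet{kl}, and formula \eqref{e:sampling} is systematic sampling \citep{madow}. Lemma \ref{l:lasso} is the standard LASSO argument \citep{brt,lounici,bvdg}, and Lemma \ref{l:gauss} is the inequality of \citet{laurent}, with their proof. What is new is the reduction of Theorem \ref{t:RE} to rounding. All four lemmas are proved in full below.

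\paragraph{Outline}
Section \ref{s:sparse} states the results for sparsely observed curves and Section \ref{s:dense} those for responses in a Hilbert space. Section \ref{s:conc} concludes, and the proofs are in the Appendix. Throughout, $\lambda,\alpha>0$, $\delta\in(0,1)$, and $I_0,k$ are positive integers.

\section{The Sparse Setting}\label{s:sparse}

Here subject $n$ is observed only at times $t_{n1},\dots,t_{nM_n}$.

\begin{assumption}\label{a:sparse}
The observations are $Y_{nm}=\sum_iX_{ni}\beta_i^\star(t_{nm})+\eg_n(t_{nm})$. The design $\bX=(X_{ni})$ and the times are fixed, and the $\eg_n$ are iid centered Gaussian processes. We write $\Sigma_n$ for the covariance matrix of $(\eg_n(t_{nm}))_{m\le M_n}$.
\end{assumption}

Fix a basis $e_1,e_2,\dots$, and let $\bB^\star\in\mbR^{I\times J}$ hold the first $J$ coefficients of each $\beta_i^\star$. Let $\bE_n\in\mbR^{M_n\times J}$ have entries $e_j(t_{nm})$, and put $\bF=N^{-1}\sum_n\bE_n^\top\bE_n$. With $X_n\in\mbR^I$ the covariate vector of subject $n$, stack the blocks $X_n^\top\otimes\bE_n$ into a matrix $\bA$, so that
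\[
\bA\vc(\bW^\top)=\big(\bE_n\bW^\top X_n\big)_{n\le N},\qquad \bW\in\mbR^{I\times J}.
\]
The stacked data satisfy $Y=\bA\vc(\bB^{\star\top})+T+\eg$, where $T$ is the truncation error. The estimator $\widehat\bB$ is any minimizer of
\[
\tfrac12\norm{Y-\bA\vc(\bB^\top)}_2^2+\lambda\norm{\bB}_{\ell_1/\ell_2},
\]
where $\norm{\cdot}_{\ell_1/\ell_2}$ is the sum of the Euclidean norms of the rows. We write $\bW_{\!S}$ for the rows of $\bW$ indexed by $S$.

\begin{definition}
The matrix $\bA$ satisfies $\mathsf{RE}_{\mathsf{group}}(k,\alpha)$ if $\norm{\bA\vc(\bW^\top)}_2^2\ge\alpha N\norm{\bW}_\Fr^2$ whenever $\norm{\bW_{\!S^c}}_{\ell_1/\ell_2}\le3\norm{\bW_{\!S}}_{\ell_1/\ell_2}$ for some $S$ with $|S|\le k$.
\end{definition}

\subsection{Bounding the error}

Write $\norm{\bX}_\infty=\max_{n,i}|X_{ni}|$.

\begin{theorem}\label{t:sparse}
Under Assumption \ref{a:sparse}, let $\bB^\star$ have at most $I_0$ nonzero rows, let $\bA$ satisfy $\mathsf{RE}_{\mathsf{group}}(I_0,\alpha)$, and let
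\[
\lambda\ge2\norm{\bX}_\infty\sqrt{N\norm{\bF}_\op}\Big(\norm{T}_2+\sqrt{\max_n\norm{\Sigma_n}_\op\,(2J+3\log(I/\delta))}\Big).
\]
With probability at least $1-\delta$, every minimizer obeys
\[
\norm{\widehat\bB-\bB^\star}_\Fr\le\frac{3\lambda\sqrt{I_0}}{\alpha N},\qquad
\norm{\widehat\bB-\bB^\star}_{\ell_1/\ell_2}\le\frac{12\lambda I_0}{\alpha N}.
\]
\end{theorem}

\begin{remark}\label{r:scale}
The statement in BRS has $\log(2I/\delta)$ and no factor $\norm{\bX}_\infty$, although that factor appears in their proof. Their statement follows from ours when $\norm{\bX}_\infty\le1$, and it is false without some normalization. Take $N=I=J=M_1=I_0=1$, $e_1\equiv1$, $\beta_1^\star=0$, standard normal noise and $X_{11}=x>0$. Then $\alpha=x^2$ is admissible and $|\widehat\bB|=(x|\eg|-\lambda)_+/x^2$. This exceeds $3\lambda/x^2$ when $|\eg|>4\lambda/x$, which for fixed $\lambda$ has probability tending to one as $x\to\infty$.
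\end{remark}

\subsection{Restricted eigenvalue condition}

We now let the covariates be random and come to the main result.

\begin{theorem}\label{t:RE}
Let $X_1,\dots,X_N$ be iid with mean zero and covariance $\Sigma$, where $\lambda_{\min}(\Sigma)>0$, and suppose $\E e^{v^\top X_n}\le e^{\nu^2\norm{v}_2^2/2}$ for all $v\in\mbR^I$. Let $\bE_1,\dots,\bE_N$ be fixed matrices such that, for some $\gamma_0,\gamma_1>0$ and all $w\in\mbR^J$,
\begin{equation}\label{e:E}
\sum_n\norm{\bE_nw}_2\ge\gamma_0N\norm{w}_2,\qquad
\sum_n\norm{\bE_nw}_2^2\le\gamma_1^2N\norm{w}_2^2.
\end{equation}
There are $c_0,c_1,c_2>0$, depending only on $\nu,\lambda_{\min}(\Sigma),\gamma_0,\gamma_1$, such that if
\begin{equation}\label{e:N}
N\ge c_0\,kJ\log(IJ),
\end{equation}
then $\bA$ satisfies $\mathsf{RE}_{\mathsf{group}}(k,c_2)$ with probability at least $1-e^{-c_1N}$.
\end{theorem}

\begin{remark}
BRS assume $N\ge c_0k\log(IJ)(J+\log I)$, which implies \eqref{e:N}. The Gaussian case $X_n\sim N(0,\Sigma)$ with $\norm{\Sigma}_\op\le\nu^2$ is included.
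\end{remark}

\begin{remark}
A transfer principle needs upper bounds on the column blocks of $\bA$. These are awkward here, since \eqref{e:E} allows a single $\bE_n$ to have norm of order $\sqrt N$. BRS obtain them from $\norm{\bX}_\infty$, at the price of an auxiliary sparsity level that grows with the logarithm of the inverse failure probability. Rounding needs no such bounds and gives the probability $1-e^{-c_1N}$ directly.
\end{remark}

\section{The Dense Setting}\label{s:dense}

Now each response is a fully observed element of a real separable Hilbert space $\mcH$. For a tuple $x=(x_i)$ of elements of $\mcH$, put $\norm{x}_\mcH^2=\sum_i\norm{x_i}_\mcH^2$ and $\norm{x}_{\ell_1/\mcH}=\sum_i\norm{x_i}_\mcH$.

\begin{assumption}\label{a:dense}
The responses are $Y_n=\sum_iX_{ni}\beta_i^\star+\eg_n$, and at most $I_0$ of the $\beta_i^\star\in\mcH$ are nonzero. The design is fixed and standardized, meaning $\sum_nX_{ni}^2=N$ for each $i$. The $\eg_n$ are iid centered Gaussian elements of $\mcH$, whose covariance operator $C$ has eigenvalues $\Lambda=(\lambda_1,\lambda_2,\dots)$.
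\end{assumption}

The estimator $\widehat\beta$ is any minimizer over $\mcH^I$ of $\frac12\norm{Y-\bX\beta}_\mcH^2+\lambda\norm{\beta}_{\ell_1/\mcH}$.

\begin{definition}
The matrix $\bX$ satisfies $\mathsf{RE_F}(I_0,\alpha)$ if $\norm{\bX x}_\mcH^2\ge\alpha N\norm{x}_\mcH^2$ whenever $x\in\mcH^I$ has $\norm{x_{S^c}}_{\ell_1/\mcH}\le3\norm{x_S}_{\ell_1/\mcH}$ for some $S$ with $|S|\le I_0$.
\end{definition}

This condition can be checked on real vectors.

\begin{theorem}\label{t:func}
Let $c_1,c_2>0$, and suppose $\norm{\bX z}_2\ge c_1\sqrt N\norm{z}_2-c_2\sqrt{\log I}\,\norm{z}_1$ for all $z\in\mbR^I$. Then
\[
\norm{\bX x}_\mcH\ge c_1\sqrt N\norm{x}_\mcH-c_2\sqrt{\log I}\,\norm{x}_{\ell_1/\mcH}\quad\text{for all }x\in\mcH^I.
\]
If moreover $c:=c_1-4c_2\sqrt{I_0\log(I)/N}$ is positive, then $\bX$ satisfies $\mathsf{RE_F}(I_0,c^2)$.
\end{theorem}

The last theorem is the error bound, which BRS state with constants $4$ and $16$ in place of $3$ and $12$.

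\begin{theorem}\label{t:dense}
Under Assumption \ref{a:dense}, let $\bX$ satisfy $\mathsf{RE_F}(I_0,\alpha)$ and let
\[
\lambda\ge2\sqrt N\sqrt{\norm{\Lambda}_1+2\norm{\Lambda}_2\sqrt{\log(I/\delta)}+2\norm{\Lambda}_\infty\log(I/\delta)}.
\]
With probability at least $1-\delta$, every minimizer obeys
\[
\norm{\bX(\widehat\beta-\beta^\star)}_\mcH\le\frac{3\lambda\sqrt{I_0}}{\sqrt{\alpha N}},\qquad
\norm{\widehat\beta-\beta^\star}_{\ell_1/\mcH}\le\frac{12\lambda I_0}{\alpha N}.
\]
\end{theorem}

\section{Conclusion}\label{s:conc}

The theory of BRS rests on four elementary facts: the basic LASSO inequality, a Gaussian tail bound, a Chernoff bound for one coefficient matrix, and rounding. The rounding step applies to any seminorm. It therefore does not matter that the subjects have different, and possibly very unequal, basis matrices.

\appendix

\section{Proofs for Section \ref{s:sparse}}

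\subsection{Proof of Theorem \ref{t:sparse}}

We use two lemmas, stated so that they also serve for Theorem \ref{t:dense}. Theorem \ref{t:RE} does not depend on them.

\begin{lemma}\label{l:lasso}
Let $A_1,\dots,A_I$ be bounded linear maps from $\mcH$ to a Hilbert space, and write $Ax=\sum_iA_ix_i$. Let $y=A\beta^\star+\xi$, where $\beta^\star$ vanishes outside a set $S$ with $|S|\le I_0$, and let $\max_i\norm{A_i^*\xi}\le\lambda/2$. Suppose that $\norm{Ax}^2\ge\alpha N\norm{x}_\mcH^2$ whenever $\norm{x_{S^c}}_{\ell_1/\mcH}\le3\norm{x_S}_{\ell_1/\mcH}$. If $\widehat\beta$ minimizes $\frac12\norm{y-A\beta}^2+\lambda\norm{\beta}_{\ell_1/\mcH}$, then $\Delta=\widehat\beta-\beta^\star$ satisfies
\[
\norm{\Delta}_\mcH\le\frac{3\lambda\sqrt{I_0}}{\alpha N},\qquad
\norm{A\Delta}\le\frac{3\lambda\sqrt{I_0}}{\sqrt{\alpha N}},\qquad
\norm{\Delta}_{\ell_1/\mcH}\le\frac{12\lambda I_0}{\alpha N}.
\]
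\end{lemma}

\begin{proof}
Put $u=\norm{\Delta_S}_{\ell_1/\mcH}$ and $v=\norm{\Delta_{S^c}}_{\ell_1/\mcH}$, so that $\norm{\beta^\star}_{\ell_1/\mcH}-\norm{\widehat\beta}_{\ell_1/\mcH}\le u-v$. Comparing the objective at $\widehat\beta$ and at $\beta^\star$ gives
\[
\norm{A\Delta}^2\le2\sum_i\langle A_i^*\xi,\Delta_i\rangle+2\lambda(u-v)\le\lambda(3u-v).
\]
Hence $v\le3u$, and so
\[
\alpha Nu^2/I_0\le\alpha N\norm{\Delta}_\mcH^2\le\norm{A\Delta}^2\le3\lambda u.
\]
The outer terms give $u\le3\lambda I_0/(\alpha N)$. Substitute this on the right, and in $u+v\le4u$.
\end{proof}

\begin{lemma}\label{l:gauss}
If $G$ is a centered Gaussian element of $\mcH$ with covariance eigenvalues $\Lambda=(\lambda_j)$, then for $t>0$,
\[
\PP\big\{\norm{G}_\mcH^2>\norm{\Lambda}_1+2\norm{\Lambda}_2\sqrt t+2\norm{\Lambda}_\infty t\big\}\le e^{-t}.
\]
\end{lemma}

\begin{proof}
Assume $\Lambda\ne0$, and put $\theta=\sqrt t/(\norm{\Lambda}_2+2\norm{\Lambda}_\infty\sqrt t)$. The coordinates of $G$ in an eigenbasis are independent $N(0,\lambda_j)$. Since $-\log(1-x)\le x+\frac{x^2}{2(1-x)}$ on $[0,1)$,
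\[
\log\E e^{\theta\norm{G}_\mcH^2}=-\frac12\sum_j\log(1-2\theta\lambda_j)
\le\theta\norm{\Lambda}_1+\frac{\theta^2\norm{\Lambda}_2^2}{1-2\theta\norm{\Lambda}_\infty}
=\theta\big(\norm{\Lambda}_1+\norm{\Lambda}_2\sqrt t\big).
\]
Markov's inequality bounds the probability by $\exp\{-\theta(\norm{\Lambda}_2\sqrt t+2\norm{\Lambda}_\infty t)\}=e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sparse}]
Take $\mcH=\mbR^J$ and $\xi=T+\eg$, and let $A_i$ stack the matrices $X_{ni}\bE_n$. As $A_i^\top A_i=\sum_nX_{ni}^2\bE_n^\top\bE_n$, we have $\norm{A_i}_\op\le\rho:=\norm{\bX}_\infty\sqrt{N\norm{\bF}_\op}$. Thus $\norm{A_i^\top T}_2\le\rho\norm{T}_2$, and $A_i^\top\eg$ is Gaussian with $J$ covariance eigenvalues, each at most $\tau^2:=\rho^2\max_n\norm{\Sigma_n}_\op$. Apply Lemma \ref{l:gauss} with $t=\log(I/\delta)$. With probability at least $1-\delta$, for all $i$,
\[
\norm{A_i^\top\eg}_2^2\le\tau^2(J+2\sqrt{Jt}+2t)\le\tau^2(2J+3t).
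\]
Then $\max_i\norm{A_i^\top\xi}_2\le\lambda/2$, and Lemma \ref{l:lasso} applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:RE}}

We work with the random seminorm
\[
f(\bW)=\frac1N\sum_n\norm{\bE_n\bW^\top X_n}_2 .
\]
By Cauchy--Schwarz, $\norm{\bA\vc(\bW^\top)}_2^2\ge Nf(\bW)^2$, so it suffices to bound $f$ from below. We state two lemmas, deduce the theorem, and then prove the lemmas.

\begin{lemma}[Rounding]\label{l:round}
Let $K$ be a positive integer and $\mcL=\{z\in\mathbb Z^d:\norm{z}_1\le K\}$. Let $a,b>0$. If a seminorm $f$ on $\mbR^d$ satisfies $a\norm{z}_2\le f(z)\le b\norm{z}_2$ for all $z\in\mcL$, then
\[
f(w)\ge a\norm{w}_2-(a+b)\frac{\norm{w}_1}{\sqrt K}\qquad\text{for all }w\in\mbR^d.
\]
\end{lemma}

\begin{lemma}[One matrix]\label{l:fixed}
Put $\kappa=\big(\lambda_{\min}(\Sigma)/(4\nu^2)\big)^{3/2}$, $a=\nu\kappa\gamma_0$, $b=2\nu\gamma_1$ and $\eta=a/b$. Then $\eta\le1/2$, and for every fixed $\bW$, each of the events $f(\bW)<a\norm{\bW}_\Fr$ and $f(\bW)>b\norm{\bW}_\Fr$ has probability at most $e^{-\eta^2N}$.
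\end{lemma}

We prove the theorem with $c_0=1600/\eta^4$, $c_1=\eta^2/2$ and $c_2=a^2/4$. Identify $\mbR^{I\times J}$ with $\mbR^d$, where $d=IJ$. If $d=1$, Lemma \ref{l:fixed} at $\bW=1$ already gives the result, so assume $d\ge2$. Let $K=\lceil256kJ/\eta^2\rceil$.

\paragraph{Step 1: a union bound}
Each point of $\mcL$ is a sum of $K$ vectors, each zero or a signed coordinate vector. Hence $|\mcL|\le(2d+1)^K\le d^{3K}$. Since $f(z)=f(-z)$ and $f(0)=0$, at most $|\mcL|/2$ points need to be tested. By Lemma \ref{l:fixed}, the hypothesis of Lemma \ref{l:round} fails with probability at most
\[
d^{3K}e^{-\eta^2N}\le e^{-\eta^2N/2},
\]
because $3K\log d\le800\,\eta^{-2}kJ\log d\le\eta^2N/2$ by \eqref{e:N}.

\paragraph{Step 2: the cone}
Suppose that this hypothesis holds. If $\norm{\bW_{\!S^c}}_{\ell_1/\ell_2}\le3\norm{\bW_{\!S}}_{\ell_1/\ell_2}$ with $|S|\le k$, then the entrywise $\ell_1$ norm satisfies
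\[
\norm{\bW}_1\le\sqrt J\,\norm{\bW}_{\ell_1/\ell_2}\le4\sqrt{kJ}\,\norm{\bW}_\Fr\le\frac{\eta\sqrt K}{4}\norm{\bW}_\Fr .
\]
As $(a+b)\eta/4\le a/2$, Lemma \ref{l:round} gives $f(\bW)\ge\frac a2\norm{\bW}_\Fr$. Therefore $\norm{\bA\vc(\bW^\top)}_2^2\ge c_2N\norm{\bW}_\Fr^2$. \qed

\subsubsection{Proof of Lemma \ref{l:round}}

By homogeneity, assume $\norm{w}_1=K$. Round each coordinate of $w$ toward zero to get $z\in\mcL$. The remainder $r=w-z$ has $\norm{r}_\infty\le1$ and $\norm{r}_1\le K$.

Such an $r$ is an average of vectors $v\in\{0,\pm1\}^d$ with at most $K$ nonzero entries. Indeed, let $\sigma_j=\sum_{i\le j}|r_i|$, let $U$ be uniform on $[0,1)$, and set
\begin{equation}\label{e:sampling}
v_j=\sign(r_j)\big(\lfloor\sigma_j+U\rfloor-\lfloor\sigma_{j-1}+U\rfloor\big)\in\{0,\pm1\}.
\end{equation}
Then $\norm{v}_1=\lfloor\sigma_d+U\rfloor\le K$, and $\E v=r$ because $\E\lfloor\sigma+U\rfloor=\sigma$.

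Each such $v$ lies in $\mcL$ and has $\norm{v}_2\le\sqrt K$. By convexity, $\norm{r}_2\le\sqrt K$ and $f(r)\le b\sqrt K$. Hence
\[
f(w)\ge f(z)-f(r)\ge a\big(\norm{w}_2-\sqrt K\big)-b\sqrt K,
\]
which is the claim, since $\sqrt K=\norm{w}_1/\sqrt K$. \qed

\subsubsection{Proof of Lemma \ref{l:fixed}}

Assume $\norm{\bW}_\Fr=1$, let $w_i$ be the rows of $\bW$, and put $s_n=\norm{\bE_n\bW^\top}_\Fr$. Then $s_n^2=\sum_i\norm{\bE_nw_i}_2^2$, and $s_n\ge\sum_i\norm{w_i}_2\norm{\bE_nw_i}_2$ by Cauchy--Schwarz. Summing over $n$ and using \eqref{e:E},
\begin{equation}\label{e:weights}
\sum_ns_n\ge\gamma_0N,\qquad\sum_ns_n^2\le\gamma_1^2N.
\end{equation}
Omit the indices with $s_n=0$, and define the independent variables $Z_n=\norm{\bE_n\bW^\top X_n}_2/(2\nu s_n)$. Thus $f(\bW)=(2\nu/N)\sum_ns_nZ_n$.

For a unit vector $v$ and an independent $g\sim N(0,1)$,
\[
\E e^{(v^\top X_n)^2/(4\nu^2)}=\E e^{g\,v^\top X_n/(\sqrt2\,\nu)}\le\E e^{g^2/4}=\sqrt2 .
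\]
Now $Z_n^2$ is a convex combination of the variables $(v^\top X_n)^2/(4\nu^2)$, with $v$ running over the normalized nonzero rows of $\bE_n\bW^\top$. Hence $\E Z_n^2\ge\kappa^{2/3}$ and, by convexity, $\E e^{Z_n^2}\le\sqrt2$. Expanding the exponential gives $\E Z_n^2\le1/2$ and $\E Z_n^4\le1$. H\"older's inequality $\E Z_n^2\le(\E Z_n)^{2/3}(\E Z_n^4)^{1/3}$ then gives $\E Z_n\ge\kappa$. We also see that $\kappa\le1$, and \eqref{e:weights} forces $\gamma_0\le\gamma_1$, so $\eta=\kappa\gamma_0/(2\gamma_1)\le1/2$.

For the upper tail, Cauchy--Schwarz and \eqref{e:weights} give $f(\bW)^2\le b^2\sum_nZ_n^2/N$. By Markov's inequality,
\[
\PP\{f(\bW)>b\}\le\PP\Big\{\sum_nZ_n^2>N\Big\}\le(\sqrt2/e)^N\le e^{-\eta^2N}.
\]
For the lower tail, let $\theta=\kappa\gamma_0/\gamma_1^2$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have $\E e^{-\theta s_nZ_n}\le\exp(-\theta\kappa s_n+\theta^2s_n^2/4)$. By Markov's inequality and \eqref{e:weights},
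\[
\PP\{f(\bW)<a\}=\PP\Big\{\sum_ns_nZ_n<\frac{\kappa\gamma_0N}{2}\Big\}
\le\exp\Big(-\frac{\theta\kappa\gamma_0N}{2}+\frac{\theta^2\gamma_1^2N}{4}\Big)=e^{-\eta^2N}.
\]
\qed

\section{Proofs for Section \ref{s:dense}}

\subsection{Proof of Theorem \ref{t:func}}

Let $(e_j)$ be an orthonormal basis of $\mcH$ and put $z^{(j)}=(\langle x_i,e_j\rangle)_{i\le I}$. By hypothesis, for each $j$,
\[
c_1\sqrt N\norm{z^{(j)}}_2\le\norm{\bX z^{(j)}}_2+c_2\sqrt{\log I}\,\sum_i|\langle x_i,e_j\rangle|.
\]
All terms are nonnegative, so we may take the $\ell_2$ norm over $j$ of both sides. The triangle inequality and Parseval's identity give
\[
c_1\sqrt N\norm{x}_\mcH\le\norm{\bX x}_\mcH+c_2\sqrt{\log I}\,\norm{x}_{\ell_1/\mcH}.
\]
On the cone, $\norm{x}_{\ell_1/\mcH}\le4\norm{x_S}_{\ell_1/\mcH}\le4\sqrt{I_0}\norm{x}_\mcH$, and so $\norm{\bX x}_\mcH\ge c\sqrt N\norm{x}_\mcH$. \qed

\subsection{Proof of Theorem \ref{t:dense}}

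Define $A_i:\mcH\to\mcH^N$ by $A_ih=(X_{ni}h)_{n\le N}$. Then $A_i^*\eg=\sum_nX_{ni}\eg_n$ is centered Gaussian with covariance $NC$. By Lemma \ref{l:gauss} with $t=\log(I/\delta)$ and a union bound, $\max_i\norm{A_i^*\eg}_\mcH\le\lambda/2$ with probability at least $1-\delta$. On this event, Lemma \ref{l:lasso} with $\xi=\eg$ gives both bounds. \qed

\end{document}
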